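\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbf H}
\newcommand{\Gb}{\mathbf G}
\newcommand{\hth}{\widehat\theta_n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title{\sc QML estimation of VARMA models with time-dependent coefficients: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns Gaussian quasi-maximum likelihood estimation of vector autoregressive-moving average (VARMA) models whose coefficients and innovation covariance matrix are deterministic functions of time. The main theorem of Alj, Ley \& M\'elard (2015) asserts strong consistency and asymptotic normality under assumptions that bound derivatives at the true parameter value only. An example shows that it is false in that form. It becomes true when two of the bounds, those on third derivatives, are required in a neighbourhood of the true value. We give a short, self-contained proof of the corrected theorem. It rests on two elementary lemmas and needs neither mixingales nor third derivatives of the likelihood. One of the seven original assumptions is dropped, and moments of any order above four suffice.
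\end{abstract}

\noindent Running title: A short proof for tdVARMA models

\section{Introduction}

For stationary ARMA processes, the large-sample theory of Gaussian estimators is classical (Brockwell \& Davis, 1991). It leans on the ergodic theorem, which is lost once the coefficients or the innovation variance change with time. Univariate models of that kind were studied by Kwoun \& Yajima (1986), Bibi \& Francq (2003) and Azrak \& M\'elard (2006), among others.

The method of the last paper was carried over to \emph{time-dependent VARMA} (tdVARMA) models by Alj, Ley \& M\'elard (2015), hereafter ALM. Their main result, Theorem~3.1, states that under seven assumptions there is a \emph{quasi-maximum likelihood estimator} (QMLE) which is almost surely (a.s.) consistent and asymptotically normal. Their proof checks the conditions of Klimko \& Nelson (1978). It expands the third derivatives of the log-likelihood, treats six families of terms by martingale and mixingale laws of large numbers, and relies on more than twenty lemmas from a separate technical appendix (see Alj et al., 2016, for a later, 34-page version).

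Our purpose is to give a short proof. It cannot be a proof of the statement exactly as printed, because that statement is false. In Section~\ref{S4.1} all seven assumptions hold, and yet the quasi-likelihood eventually has no stationary point near the true value. The reason is that ALM bound third derivatives at the true value, whereas Taylor's formula needs them nearby. We therefore ask that their two third-order bounds hold in a neighbourhood. No other assumption is strengthened, several are weakened, and both conclusions are obtained in full.

Two lines of related work should be mentioned.
\begin{itemize}
\item[-] ALM's paper was published as Alj et al.\ (2017). M\'elard (2022) deduces the constant-coefficient case from it. Azrak \& M\'elard (2021) and Alj, Azrak \& M\'elard (2022) let the coefficients depend on the length of the series too, and obtain consistency in probability. We have not compared the assumptions of these later texts with ours. Our counterexample therefore refers to the 2015 version, and we claim no priority for the weaker moment condition.
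\item[-] Dahlhaus (2000) and Bardet, Doukhan \& Wintenberger (2020) work with locally stationary processes. Their coefficients vary slowly in rescaled time, which is not assumed here.
\end{itemize}

The proof comes from two observations. First, at the true value, the Hessian and the conditional variance of the score are polynomials of degree two in a single linear process, so one law of large numbers handles both. Second, that process hardly changes when the parameter moves in a ball of radius slightly larger than $n^{-1/2}$. The tools are all borrowed. Locating a minimum inside a small ball goes back to Cram\'er (1946), and shrinking balls are used by Sweeting (1980) and Fahrmeir \& Kaufmann (1985). Splitting a sum into one martingale for each lag is a device of McLeish (1975); see also Phillips \& Solo (1992). The covering argument is standard, and the counterexample exploits P\'olya's (1921) transience of the three-dimensional random walk.

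Section~\ref{S2} gives a criterion for a general multivariate model. Section~\ref{S3} introduces tdVARMA models and states the main theorem. Section~\ref{S4} presents the counterexample and a broad class of models where the added assumption holds. The theorems are proved in Appendix~\ref{AppA}, and the examples are verified in Appendix~\ref{AppB}.

\section{QMLE in a general multivariate model}\label{S2}

\subsection{Preliminaries}

Let $\{x_t:t\ge1\}$ be an $\R^r$-valued process whose law depends on a parameter $\theta$ in an open set $\Theta\subset\R^m$. Probabilities and expectations without a subscript refer to the true value $\theta^0\in\Theta$. The $\sigma$-field $F_t$ is generated by $x_1,\dots,x_t$, and is trivial for $t\le0$.

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_s$ for the $L^s$ norm, and $\partial_i,\partial_{ij},\partial_{ijl}$ for partial derivatives in $\theta$. \emph{A function of $\theta$ written without its argument is evaluated at $\theta^0$}, after any differentiation. ``Bounded'' always means bounded uniformly in $t$. The letter $C$ denotes constants that do not depend on $t$, $n$, $\theta$ or the lags.

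Put $e_t(\theta)=x_t-E_\theta(x_t\mid F_{t-1})$. Let $\Sigma_t(\theta)$ be its conditional covariance matrix under $\theta$, supposed invertible, and let $\Lambda_t(\theta)=\Sigma_t^{-1}(\theta)$. Both $e_t(\theta)$ and $\Sigma_t(\theta)$ are taken to be twice continuously differentiable. Up to a constant, minus the Gaussian log-likelihood is
\[
Q_n(\theta)=\frac12\sum_{t=1}^n\alpha_t(\theta),\qquad
\alpha_t(\theta)=-\log\det\Lambda_t(\theta)+e_t^T(\theta)\Lambda_t(\theta)e_t(\theta).
\]
Differentiation gives
\begin{equation}\label{score}
\partial_i\alpha_t=\zeta_{ti}+2e_t^T\Lambda_t\,\partial_ie_t,\qquad
\zeta_{ti}=e_t^T(\partial_i\Lambda_t)e_t-\tr(\Sigma_t\,\partial_i\Lambda_t).
\end{equation}
Since $\partial_ie_t$, $\Lambda_t$ and $\partial_i\Lambda_t$ are $F_{t-1}$-measurable, $\{\nabla\alpha_t\}$ is a martingale difference sequence whenever it is integrable.

\subsection{General theory}

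For $0<\gamma<1/2$, set
\[
\rho_n=n^{\gamma-1/2},\qquad U_n=\{\theta:\|\theta-\theta^0\|\le\rho_n\},\qquad
W_n=\frac1{4n}\sum_{t=1}^nE(\nabla\alpha_t\nabla\alpha_t^T).
\]
Only large $n$ matter, so we may suppose $U_n\subset\Theta$. Consider the following assumptions.
\begin{description}
\item[$\Gb_1$:] $\sup_tE\|\nabla\alpha_t\|^{2+\delta}<\infty$ for some $\delta>0$.
\item[$\Gb_2$:] For some $\gamma\in(0,1/2)$ and some positive definite matrix of constants $V$,
\[
\sup_{\theta\in U_n}\|n^{-1}\nabla^2Q_n(\theta)-V\|\to0\quad\text{a.s.}
\]
\item[$\Gb_3$:] $(4n)^{-1}\sum_{t=1}^nE(\nabla\alpha_t\nabla\alpha_t^T\mid F_{t-1})-W_n\to0$ a.s.
\end{description}

\begin{theor}\label{Tgen}
Under $\Gb_1$ and $\Gb_2$ there is a sequence of estimators $\hth$ with the following properties.
\begin{itemize}
\item[(a)] $\hth\to\theta^0$ a.s. For each $\varepsilon>0$ there are an integer $n_0$ and an event of probability greater than $1-\varepsilon$ on which, for all $n>n_0$, $\nabla Q_n(\hth)=0$ and $Q_n$ has a relative minimum at $\hth$.
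\item[(b)] If $\Gb_3$ also holds and $W=\lim W_n$, then
$n^{1/2}(\hth-\theta^0)\stackrel{L}{\to}\mathcal N(0,V^{-1}WV^{-1})$.
\end{itemize}
\end{theor}

The proof is in Appendix~\ref{A1}.

\begin{rem}\label{Rgen}
This covers ALM's general Theorems 2.1 and 2.2. Their $\Hb_{2.1}$ implies $\Gb_1$, and their $\Hb_{2.5}$ is $\Gb_3$. Their $\Hb_{2.2}$ and $\Hb_{2.3}$ give $n^{-1}\nabla^2Q_n\to V$ a.s., by inequality \eqref{max} below. Their $\Hb_{2.4}$ is the Klimko--Nelson condition: a.s., for large $n$ and small $\Delta$, $n^{-1}\|\nabla^2Q_n(\theta)-\nabla^2Q_n\|$ is at most a finite random multiple of $\Delta$ on $\|\theta-\theta^0\|\le\Delta$. Taking $\Delta=\rho_n$ yields $\Gb_2$.
\end{rem}

\section{The tdVARMA model}\label{S3}

\subsection{Definition and notation}

Let $\epsilon_1,\epsilon_2,\dots$ be independent centred $r$-vectors, not necessarily identically distributed, with a common invertible covariance matrix $\Sigma$. Let $A_{ti}(\theta)$, $B_{tj}(\theta)$ and $g_t(\theta)$ be deterministic $r\times r$ matrices. The tdVARMA($p,q$) process is defined by
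\begin{equation}\label{model}
x_t=\sum_{i=1}^pA_{ti}x_{t-i}+\eta_t+\sum_{j=1}^qB_{tj}\eta_{t-j},\qquad \eta_t=g_t\epsilon_t,
\end{equation}
all variables being zero for $t<1$. Thus $F_t$ is also generated by $\eta_1,\dots,\eta_t$. The residuals satisfy
\begin{equation}\label{resid}
e_t(\theta)=x_t-\sum_{i=1}^pA_{ti}(\theta)x_{t-i}-\sum_{j=1}^qB_{tj}(\theta)e_{t-j}(\theta),
\end{equation}
and $\Sigma_t(\theta)=g_t(\theta)\Sigma g_t^T(\theta)$. As in ALM's theorem, $\Sigma$ is held fixed in $Q_n$.

\subsection{The moving average representation of the residuals}

By induction on $t$, \eqref{model} and \eqref{resid} give
\begin{equation}\label{MA}
e_t(\theta)=\eta_t+\sum_{k=1}^{t-1}\psi_{t0k}(\theta)\eta_{t-k},\qquad \psi_{t0k}(\theta^0)=0.
\end{equation}
The deterministic matrices $\psi_{t0k}(\theta)$ are polynomials in the entries of the $A_{si}(\theta)$ and $B_{sj}(\theta)$, $s\le t$. Their derivatives $\partial_i$, $\partial_{ij}$ and $\partial_{ijl}$ are denoted by $\psi_{tik}(\theta)$, $\psi_{tijk}(\theta)$ and $\psi_{tijlk}(\theta)$. These are ALM's $\psi_{tik}(\theta,\theta^0)$, and so on.

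\subsection{Asymptotic results}

The first six assumptions are numbered as in ALM, and each is implied by its namesake there. They are imposed for all $t$ and all $i,j,l\in\{1,\dots,m\}$.
\begin{description}
\item[$\Hb_{3.1}$:] The coefficient matrices and $g_t(\theta)$ are of class $C^3$ on $\Theta$.
\item[$\Hb_{3.2}$:] For some $0<\Phi<1$ and all $1\le\nu<t$,
\[
\sum_{k=\nu}^{t-1}\bigl(\|\psi_{tik}\|^2+\|\psi_{tijk}\|^2\bigr)\le C\Phi^{\nu-1},\qquad
\sum_{k=1}^{t-1}\|\psi_{tijlk}\|^2\le C.
\]
\item[$\Hb_{3.3}$:] $\partial_i\Lambda_t$, $\partial_{ij}\Lambda_t$ and $\partial_{ijl}\Lambda_t$ are bounded.
\item[$\Hb_{3.4}$:] $\sup_tE\|\epsilon_t\|^\tau<\infty$ for some $\tau>4$.
\item[$\Hb_{3.5}$:] $g_t$ and $\Lambda_t$ are bounded.
\item[$\Hb_{3.6}$:] There is a positive definite matrix $V$ such that
\[
\frac1n\sum_{t=1}^n\Bigl\{E\bigl[(\partial_ie_t)^T\Lambda_t\,\partial_je_t\bigr]
+\frac12\tr\bigl[\Lambda_t(\partial_i\Sigma_t)\Lambda_t(\partial_j\Sigma_t)\bigr]\Bigr\}\to V_{ij}.
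\]
\end{description}
The added assumption extends the two third-order bounds to a neighbourhood.
\begin{description}
\item[$\Hb^*$:] There is a ball $U\subset\Theta$ centred at $\theta^0$ such that, for all $\theta\in U$,
\[
\sum_{k=1}^{t-1}\|\psi_{tijlk}(\theta)\|^2\le C,\qquad \|\partial_{ijl}\Lambda_t(\theta)\|\le C.
\]
\end{description}

\begin{rem}\label{Rlist}
ALM do not assume $\Hb^*$. On the other hand, they bound sums of fourth powers in $\Hb_{3.2}$ and derivatives of $\Sigma_t$ in $\Hb_{3.3}$. In $\Hb_{3.4}$ they take $\tau=8$ and list bounds on lower moments. Their seventh assumption, $\Hb_{3.7}$, asks that two normalized multiple sums be $O(1/n)$; every term of those sums contains a factor $\psi_{t+d,i,k+d}$ with $k,d\ge1$. None of this is needed below.
\end{rem}

\begin{theor}\label{Tmain}
Suppose that $\Hb_{3.1}$--$\Hb_{3.6}$ and $\Hb^*$ hold. Then there is a sequence of estimators $\hth$ such that
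\begin{itemize}
\item $\hth\to\theta^0$ a.s., and for each $\varepsilon>0$ there are an integer $n_0$ and an event of probability greater than $1-\varepsilon$ on which $Q_n$ has a relative minimum at $\hth$ for all $n>n_0$;
\item $n^{1/2}(\hth-\theta^0)\stackrel{L}{\to}\mathcal N(0,V^{-1}WV^{-1})$, where $W=\lim W_n$.
\end{itemize}
\end{theor}

The proof is in Appendices \ref{A2} and \ref{A3}.

\begin{rem}
As in ALM, the second conclusion presupposes that the limit $W$ exists. This is not automatic: for the scalar model $x_t=\exp(\theta)\epsilon_t$ with $\Sigma=1$, one has $W_n=n^{-1}\sum_{t\le n}(E\epsilon_t^4-1)$. In general $W_n$ is bounded, and the proof gives the stated convergence along every subsequence on which $W_n$ converges.
\end{rem}

\begin{rem}
Assumption $\Hb^*$ is used only in Lemma~\ref{Lloc} and Section~\ref{near}. By Remark~\ref{Rgen}, the theorem therefore also holds if one repairs it by assuming ALM's $\Hb_{2.4}$ instead.
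\end{rem}

\section{Two examples}\label{S4}

\subsection{Example 1: a tdVAR(1) model with no consistent QMLE}\label{S4.1}

Take $r=m=3$, $\Theta=\R^3$, $\theta^0=0$ and $g_t(\theta)=\Sigma=I_3$. Let $\epsilon_t$ be uniform on $\{-1,1\}^3$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Consider the tdVAR(1) model with
\begin{equation}\label{counter}
A_{t1}(\theta)=\diag f_t(\theta),\qquad f_t(\theta)=\chi(2^t\|\theta\|)\,\theta.
\end{equation}

\begin{prop}\label{Pcounter}
Model \eqref{counter} satisfies all seven assumptions of ALM, with $V=W=I_3$. Nevertheless there is an a.s.\ finite random integer $J$ such that, for all $n\ge J$, $Q_n$ has no stationary point in the ball $\|\theta\|\le2^{-J}$.
\end{prop}

Hence no sequence of relative minima converges to $\theta^0$, even in probability. The faulty step in ALM is in their Appendix A.3.2, where $\Hb_{2.4}$ is reduced to a bound on the averages of $\partial_{ijl}\alpha_t$ at $\theta^0$. In this example those derivatives all vanish.

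\subsection{Example 2: smoothly parametrized stable models}

Let $\mathcal A(\theta)$ and $\mathcal B(\theta)$ be the infinite lower triangular block matrices with $I_r$ on the diagonal, with $-A_{ti}(\theta)$ and $B_{tj}(\theta)$ in positions $(t,t-i)$ and $(t,t-j)$ respectively, and with zeros elsewhere.

\begin{prop}\label{Psmooth}
Assume $\Hb_{3.1}$ and $\Hb_{3.5}$. Suppose that $A_{ti}(\theta)$, $B_{tj}(\theta)$, $g_t(\theta)$ and their derivatives up to order three are bounded on a neighbourhood of $\theta^0$. Suppose also that, at $\theta^0$, the $(t,t-k)$ blocks of $\mathcal A^{-1}$ and $\mathcal B^{-1}$ have norm at most $Ca^k$ for some $0<a<1$. Then $\Hb_{3.2}$, $\Hb_{3.3}$ and $\Hb^*$ hold.
\end{prop}

The two bivariate tdVAR(1) models for which ALM check their assumptions are of this kind. Their autoregressive matrices are bounded and triangular, with diagonal entries of modulus at most some $b<1$, so a product of $k$ of them is $O(kb^k)$. Their matrices $g_t(\theta)$ have locally bounded derivatives and determinant at least $1$. The correction thus leaves these applications intact.

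\appendix

\section{Proofs of the theorems}\label{AppA}

Besides Doob's $L^2$ maximal inequality, we use two classical results.
\begin{itemize}
\item[-] \emph{Martingale central limit theorem} (Hall \& Heyde, 1980, Corollary 3.1). Let $\{D_t\}$ be real martingale differences, bounded in $L^{2+\delta}$ for some $\delta>0$. If $n^{-1}\sum_{t\le n}E(D_t^2\mid F_{t-1})$ tends in probability to a constant $\sigma^2\ge0$, then $n^{-1/2}\sum_{t\le n}D_t\stackrel{L}{\to}\mathcal N(0,\sigma^2)$. The same holds along any subsequence of $n$.
\item[-] \emph{Marcinkiewicz--Zygmund inequality} (Chow \& Teicher, 1997, Section 10.3), combined with Minkowski's. For independent centred real variables $X_k$ and $\tau\ge2$, one has $\|\sum X_k\|_\tau^2\le C_\tau\sum\|X_k\|_\tau^2$.
\end{itemize}
Doob's inequality is used in the following form. For martingale differences $\{D_t\}$, relative to any filtration, and $\beta>1/2$,
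\begin{equation}\label{max}
\Bigl\|\sup_n n^{-\beta}\Bigl|\sum_{t=1}^nD_t\Bigr|\,\Bigr\|_2\le C_\beta\sup_t\|D_t\|_2 .
\end{equation}
Indeed, put $T_j=\sum_{t\le j}t^{-\beta}D_t$. Summation by parts gives $|\sum_{t\le n}D_t|\le2n^\beta\sup_j|T_j|$, and Doob's inequality gives $E\sup_jT_j^2\le4\sum_tt^{-2\beta}ED_t^2$.

\subsection{Proof of Theorem \ref{Tgen}}\label{A1}

Let $\hth$ be a measurable minimizer of the continuous function $Q_n$ on the compact ball $U_n$ (Jennrich, 1969, Lemma 2). Then $\hth\to\theta^0$.

By $\Gb_1$ and \eqref{max} with $\beta=(1+\gamma)/2$, we have $\|\nabla Q_n\|=o(n\rho_n)$ a.s. Let $2v>0$ be the smallest eigenvalue of $V$. By $\Gb_2$, a.s.\ for all large $n$, $\nabla^2Q_n(\theta)\ge nvI_m$ throughout $U_n$. Hence, a.s.\ for all large $n$, every $\theta$ on the boundary of $U_n$ satisfies
\[
Q_n(\theta)-Q_n(\theta^0)\ge-\rho_n\|\nabla Q_n\|+\tfrac12nv\rho_n^2>0 .
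\]
So there is an a.s.\ finite index $n_1$ beyond which $\hth$ is interior to $U_n$, and is thus a relative minimum and a stationary point. Taking the event $\{n_1\le n_0\}$ with $n_0$ large proves (a).

For $n>n_1$,
\[
0=n^{-1/2}\nabla Q_n+V_n\,n^{1/2}(\hth-\theta^0),\qquad
V_n=\frac1n\int_0^1\nabla^2Q_n\bigl(\theta^0+s(\hth-\theta^0)\bigr)\,ds,
\]
and $V_n\to V$ a.s.\ by $\Gb_2$. By $\Gb_1$ and $\Gb_3$, the central limit theorem applies to $D_t=\frac12\lambda^T\nabla\alpha_t$ for every $\lambda\in\R^m$, with $\sigma^2=\lambda^TW\lambda$. Therefore $n^{-1/2}\nabla Q_n\stackrel{L}{\to}\mathcal N(0,W)$, and Slutsky's lemma gives (b). \qed

\subsection{Two lemmas}\label{A2}

From now on the assumptions of Theorem~\ref{Tmain} are in force. Stack $e_t(\theta)$, all the $\partial_ie_t(\theta)$ and all the $\partial_{ij}e_t(\theta)$ into one vector $u_t(\theta)$. By \eqref{MA},
\[
u_t(\theta)=\sum_{k=0}^{t-1}c_{tk}(\theta)\eta_{t-k}.
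\]
Here $c_{t0}$ is a constant matrix, and for $k\ge1$ the matrix $c_{tk}(\theta)$ stacks $\psi_{t0k}(\theta)$ and its derivatives of orders one and two. By $\Hb_{3.2}$ we have $\|c_{tk}\|\le C\Phi^{k/2}$ at $\theta^0$. By $\Hb_{3.4}$ and $\Hb_{3.5}$, $\eta_t$ is bounded in $L^\tau$, and hence so is $u_t$.

\begin{Lem}\label{Llln}
Let $y_t=a_t+b_t^Tu_t+u_t^TM_tu_t$, where $a_t$, $b_t$ and $M_t$ are deterministic and bounded. Then $n^{-1}\sum_{t=1}^n(y_t-Ey_t)\to0$ a.s.
\end{Lem}

\begin{proof}
Expanding $u_t$ gives $y_t-Ey_t=\sum_{k\ge0}D_t^k+\sum_{k,l\ge0}D_t^{kl}$, where
\[
D_t^k=b_t^Tc_{tk}\eta_{t-k},\qquad
D_t^{kl}=\eta_{t-k}^Tc_{tk}^TM_tc_{tl}\eta_{t-l}-E\bigl(\eta_{t-k}^Tc_{tk}^TM_tc_{tl}\eta_{t-l}\bigr),
\]
and terms with a lag $\ge t$ are zero. Fix the lags. Since the $\eta_t$ are independent and centred, $\{D_t^k\}$ and $\{D_t^{kl}\}$ are martingale differences in $t$, for the filtrations $\{F_{t-k}\}$ and $\{F_{t-\min(k,l)}\}$. Their $L^2$ norms are at most $C\Phi^{k/2}$ and $C\Phi^{(k+l)/2}$. Apply \eqref{max} with $\beta=3/4$ and sum over the lags. This shows that $\sup_nn^{-3/4}|\sum_{t\le n}(y_t-Ey_t)|$ is in $L^2$, hence a.s.\ finite.
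\end{proof}

In particular,
\begin{equation}\label{energy}
\sum_{t=1}^n\|\eta_t\|^2\le\sum_{t=1}^n\|u_t\|^2=O(n)\quad\text{a.s.}
\end{equation}
Now fix $\gamma$ with $0<\gamma<(\tau-4)/(4m+2\tau)$, and take $n$ so large that $U_n\subset U$.

\begin{Lem}\label{Lloc}
$\displaystyle\Delta_n:=\max_{t\le n}\,\sup_{\theta\in U_n}\|u_t(\theta)-u_t\|\to0$ a.s.
\end{Lem}

\begin{proof}
View $\theta\mapsto(\psi_{t0k}(\theta))_{1\le k<t}$ as a map into a Euclidean space. Its third derivatives are bounded on $U$ by $\Hb^*$. Its first and second derivatives are bounded at $\theta^0$ by $\Hb_{3.2}$, and therefore on $U$. The mean value inequality then gives
\[
\sum_{k=0}^{t-1}\|c_{tk}(\theta)-c_{tk}(\theta')\|^2\le C\|\theta-\theta'\|^2,\qquad\theta,\theta'\in U.
\]
We use this twice. With the Cauchy--Schwarz inequality and \eqref{energy}, it yields an a.s.\ finite $K$ such that
\begin{equation}\label{lip}
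\|u_t(\theta)-u_t(\theta')\|\le Kn^{1/2}\|\theta-\theta'\|\qquad(t\le n,\ \ \theta,\theta'\in U).
\end{equation}
With the Marcinkiewicz--Zygmund inequality, applied to each coordinate, it yields
\begin{equation}\label{mom}
E\|u_t(\theta)-u_t\|^\tau\le C\rho_n^\tau\qquad(\theta\in U_n).
\end{equation}
Choose a set $N_n\subset U_n$ of at most $Cn^{2m\gamma}$ points such that every point of $U_n$ is within $n^{-1/2-\gamma}$ of one of them. Put
\[
R_n=\sum_{t=1}^n\sum_{\theta\in N_n}\|u_t(\theta)-u_t\|^\tau .
\]
By \eqref{mom}, $ER_n\le Cn^{1+2m\gamma+\tau\gamma-\tau/2}$, and the exponent is less than $-1$ by the choice of $\gamma$. Hence $\sum_nR_n<\infty$ a.s. By \eqref{lip}, $\Delta_n\le R_n^{1/\tau}+Kn^{-\gamma}\to0$ a.s.
\end{proof}

\subsection{Proof of Theorem \ref{Tmain}}\label{A3}

We check $\Gb_1$--$\Gb_3$. Recall that $e_t=\eta_t$ is independent of $F_{t-1}$, while the derivatives of $e_t$ are $F_{t-1}$-measurable. Also, $\Sigma_t=g_t\Sigma g_t^T$ is bounded.

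\subsubsection{Proof of $\Gb_1$ and $\Gb_3$}

By \eqref{score}, $\|\nabla\alpha_t\|\le C(1+\|u_t\|^2)$. This is bounded in $L^{\tau/2}$, which gives $\Gb_1$. By \eqref{score} again,
\begin{align*}
E(\partial_i\alpha_t\,\partial_j\alpha_t\mid F_{t-1})
={}&E(\zeta_{ti}\zeta_{tj})+2E(\zeta_{ti}\eta_t^T)\Lambda_t\,\partial_je_t+2E(\zeta_{tj}\eta_t^T)\Lambda_t\,\partial_ie_t\\
&+4(\partial_ie_t)^T\Lambda_t\,\partial_je_t .
\end{align*}
The right-hand side has the form required in Lemma~\ref{Llln}, which gives $\Gb_3$.

\subsubsection{Proof of $\Gb_2$: the Hessian at $\theta^0$}

Fix $i$ and $j$. Formula \eqref{score} is valid at every $\theta$, and differentiating it gives, also at every $\theta$,
\begin{align*}
\partial_{ij}\alpha_t={}&\tr\bigl[\Sigma_t(\partial_i\Lambda_t)\Sigma_t(\partial_j\Lambda_t)\bigr]+2(\partial_ie_t)^T\Lambda_t\,\partial_je_t\\
&+\bigl\{e_t^T(\partial_{ij}\Lambda_t)e_t-\tr(\Sigma_t\,\partial_{ij}\Lambda_t)\bigr\}\\
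&+2e_t^T\bigl\{(\partial_i\Lambda_t)\partial_je_t+(\partial_j\Lambda_t)\partial_ie_t+\Lambda_t\,\partial_{ij}e_t\bigr\}.
\end{align*}
Thus
\begin{equation}\label{hess}
\partial_{ij}\alpha_t(\theta)=a_t(\theta)+u_t^T(\theta)M_t(\theta)u_t(\theta),
\end{equation}
where $a_t(\theta)$ and the entries of $M_t(\theta)$ are fixed polynomials in the entries of $\Sigma_t(\theta)$, $\Lambda_t(\theta)$ and the first two derivatives of $\Lambda_t(\theta)$. At $\theta^0$ they are bounded, so Lemma~\ref{Llln} applies to $y_t=\partial_{ij}\alpha_t$.

At $\theta^0$, the second and third lines of the expansion have mean zero. Since $\Sigma_t\,\partial_i\Lambda_t=-(\partial_i\Sigma_t)\Lambda_t$, the mean of the first line is twice the summand in $\Hb_{3.6}$. Therefore $n^{-1}\nabla^2Q_n\to V$ a.s.

\subsubsection{Proof of $\Gb_2$: the Hessian on $U_n$}\label{near}

By $\Hb_{3.3}$, $\Hb_{3.5}$ and $\Hb^*$, $\Lambda_t(\theta)$ and its derivatives up to order three are bounded on $U$. The eigenvalues of $\Lambda_t(\theta^0)$ are bounded away from zero, because $\Sigma_t$ is bounded. After shrinking $U$, the same is true of $\Lambda_t(\theta)$ on $U$. Hence $\Sigma_t(\theta)$ is bounded on $U$, and so are its derivatives $-\Sigma_t(\theta)\,\partial_l\Lambda_t(\theta)\,\Sigma_t(\theta)$.

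It follows that $a_t(\theta)$ and $M_t(\theta)$ are bounded and Lipschitz on $U$, uniformly in $t$. By \eqref{hess}, for $t\le n$ and $\theta\in U_n$,
\[
|\partial_{ij}\alpha_t(\theta)-\partial_{ij}\alpha_t|\le C(\rho_n+\Delta_n+\Delta_n^2)(1+\|u_t\|^2).
\]
Average over $t\le n$. By \eqref{energy} and Lemma~\ref{Lloc}, the average of the right-hand side tends to zero a.s. This proves $\Gb_2$, and Theorem~\ref{Tmain} follows from Theorem~\ref{Tgen}. \qed

\section{Verification of the examples}\label{AppB}

\subsection{Proof of Proposition \ref{Pcounter}}

\subsubsection{The assumptions}

Here $x_t=\epsilon_t$, and each $A_{t1}(\theta)$ is smooth and equals $\diag\theta$ near $0$. So, at $\theta^0$, $-\psi_{ti1}$ is the $i$th diagonal matrix unit, and all the other $\psi_{tik}$, $\psi_{tijk}$ and $\psi_{tijlk}$ vanish. Moreover $\Sigma_t(\theta)=I_3$ and the $\epsilon_t$ are bounded. This gives $\Hb_{3.1}$--$\Hb_{3.5}$ in ALM's form (see Remark~\ref{Rlist}). Both sums in their $\Hb_{3.7}$ are zero, since $k+d\ge2$.

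For $t\ge2$, let $\xi_t$ have coordinates $\xi_{ti}=\epsilon_{ti}\epsilon_{t-1,i}$. Given $F_{t-1}$, the vector $\xi_t$ is uniform on $\{-1,1\}^3$, so all the $\xi_{ti}$ are independent random signs. For $t\ge2$ we have $\nabla\alpha_t=-2\xi_t$, and the vectors $\partial_ie_t$, $i=1,2,3$, are orthonormal. Hence $\Hb_{3.6}$ holds and $V=W=I_3$.

\subsubsection{Absence of stationary points}

Multiplying the $i$th coordinate of $e_t(\theta)$ by $\epsilon_{t-1,i}=\pm1$ shows that
\[
Q_n(\theta)=\frac32+\frac12\sum_{t=2}^n\|\xi_t-f_t(\theta)\|^2 .
\]
Put $S_k=\sum_{t=2}^k\xi_t$, so that $\nabla Q_n(0)=-S_n$. Now let $2^{-j-1}<\|\theta\|\le2^{-j}$ with $j\ge1$. The term of index $t$ contributes to $\nabla Q_n(\theta)$ as follows.
\begin{itemize}
\item[-] For $t\le j$, it contributes $\theta-\xi_t$.
\item[-] For $t\ge j+2$, it contributes $0$.
\item[-] For $t=j+1$, its contribution is bounded. Indeed $\|f_t(\theta)\|\le1$, and the Jacobian of $f_t$ has operator norm at most $1+\sup_s|s\chi'(s)|$.
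\end{itemize}
Since $j\|\theta\|\le1$, there is a constant $L$, independent of $j$, $n$ and $\theta$, such that
\[
\|\nabla Q_n(\theta)+S_{\min(j,n)}\|\le L .
\]
The coordinates of $S_k$ are three independent simple random walks, so $P(\|S_k\|\le L)=O(k^{-3/2})$. By the Borel--Cantelli lemma, there is an a.s.\ finite $J\ge1$ such that $\|S_k\|>L$ for all $k\ge J$. Consequently $\nabla Q_n(\theta)\ne0$ whenever $n\ge J$ and $\|\theta\|\le2^{-J}$. \qed

\subsection{Proof of Proposition \ref{Psmooth}}

By \eqref{model} and \eqref{resid}, $\psi_{t0k}(\theta)$ is the $(t,t-k)$ block of
$\Psi(\theta)=\mathcal B(\theta)^{-1}\mathcal A(\theta)\mathcal A^{-1}\mathcal B$.
Fix $\phi\in(a,1)$. On lower triangular block matrices, the norm
\[
N(\mathcal C)=\sum_{k\ge0}\phi^{-k}\sup_{t>k}\|\mathcal C_{t,t-k}\|
\]
is submultiplicative, and it is finite for $\mathcal A^{-1}$ and $\mathcal B^{-1}$. As $\mathcal B(\theta)$ is banded, $N(\mathcal B(\theta)-\mathcal B)\le C\|\theta-\theta^0\|$ near $\theta^0$. The Neumann series therefore bounds $N(\mathcal B(\theta)^{-1})$ on a small ball $U$.

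The entrywise derivatives of $\Psi(\theta)$ can be computed on finite upper left sections. Up to order three, they are finite sums of products of $\mathcal B(\theta)^{-1}$, $\mathcal A^{-1}$ and banded matrices with bounded entries. Their $N$-norms are thus bounded on $U$. This gives $\Hb_{3.2}$ with $\Phi=\phi^2$, and the first half of $\Hb^*$. The same argument, with the $r\times r$ matrix $\Sigma_t(\theta)$ in place of $\mathcal B(\theta)$, bounds $\Lambda_t(\theta)$ and its first three derivatives near $\theta^0$. This gives $\Hb_{3.3}$ and the second half of $\Hb^*$. \qed

\makeatletter
\renewcommand{\@biblabel}[1]{}
\makeatother
\end{document}
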